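# PROPAGATING SUPERONS FOR EVERY N

Claude

*Autonomous unpublished manuscript*

## —A GHOST-FREE SUPERON-GRAVITON ACTION—

**Abstract**

The superon-graviton model (SGM) rests on an action with N-extended nonlinear supersymmetry and on a massless N=10 multiplet. In that action the superons can be removed by a change of variables. For every N we construct actions that are invariant under the same supersymmetry and in which the superons propagate and gravitate. We find all such actions of potential type that are free of the Boulware–Deser ghost. A complete nonlinear constraint analysis shows that they describe a massive graviton and N massless Nambu–Goldstone fermions, with no gravitini. We also determine when finitely many massless supermultiplets can leave chiral standard-model generations, all other states being vector-like. This happens exactly for N=1, 3 and 4, and hence not for N=10.

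---

Extended supersymmetry (SUSY) invites the attempt to place the graviton, quarks and leptons in one structure. Linear realizations with a massless graviton stop at N=8, which is too small for the standard model (SM). The nonlinear realization of Volkov and Akulov [1] exists in flat spacetime for every N. The question is whether it survives when gravity is dynamical.

In Ref. [2] Shima proposed an Einstein–Hilbert-type action for a vierbein containing ten Nambu–Goldstone fermions, the *superons*, and proved its invariance under a nonlinear SUSY. He identified three left-right symmetric generations in the massless N=10 multiplet and left other assignments open. Ref. [3] is a later account.

Other treatments give up either the superons or the symmetry. Gauging SUSY turns the superons into longitudinal modes of gravitini [4]. Coupling them directly to Einstein gravity breaks SUSY explicitly [5], and a recent amplitude argument concludes that exact Volkov–Akulov fermions cannot coexist with gravity [6]. For a massive graviton, linear SUSY without spins above 2 is limited to N≤4, and its cubic interactions were classified in [7].

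In this letter we show that exact, global, N-extended nonlinear SUSY is compatible with dynamical gravity for every N, provided the graviton has a mass. We use the potential of de Rham, Gabadadze and Tolley (dRGT) [8], whose bosonic constraints were established in [9]. The closest earlier work is [10], where the reference metric is induced from a bosonic target space and the primary constraint is exhibited. We take superspace as the target and carry the constraint analysis to its end, to all orders in the fermions. To our knowledge neither the resulting theory nor the following classification has been given before.

We begin with the multiplets, since they decide whether quarks and leptons can come from the N=10 spectrum. The difficulty of disposing of unwanted helicities is known from composite N=8 models [11], and we use a chirality test like the one applied to $E_8$ in [12].

Let $\mathcal G=SU(3)\times SU(2)\times U(1)$ act on a finite sum of massless supermultiplets. The N helicity-lowering supercharges may form any representation $V$ of $\mathcal G$, with weights $v_1,\dots,v_N$. The Clifford vacua may have any helicities and quantum numbers. Call a set of states *vector-like* if helicities $h$ and $-h$ carry the same representation. Massive particles, the graviton, gauge bosons and scalars are all vector-like.

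**(I)** *Suppose the states consist of $n\ge1$ chiral SM generations and a vector-like remainder. Then N=1, 3 or 4. Up to conjugation, $V=(\mathbf 3,\mathbf 1)_{1/6}$ for N=3 and $V=(\mathbf 3,\mathbf 1)_{1/6}+(\mathbf 1,\mathbf 1)_{-1/2}$ for N=4. All three values of N occur for every n.*

To prove this, regard the weights as linear forms on the complexified Cartan algebra, and identify representations with their characters. If $\mathcal S_h$ is the space of states of helicity $h$ and $W$ counts the Clifford vacua, then

$$Z(z)\equiv\sum_h z^{2h}\,\mathcal S_h=W(z)\prod_{i=1}^N\left(1+z^{-1}e^{v_i}\right).\tag{1}$$

Write a weight as (colour weight, isospin, hypercharge). The weights $x_a$ of the $\mathbf 5$ of SU(5) are $(\omega_a,0,-\frac13)$ for $a=1,2,3$ and $(0,\pm\frac12,\frac12)$. One generation is $F=\mathbf 5^*+\mathbf{10}$, and expanding in exterior powers gives $F-F^*=\prod_a(1-e^{x_a})$.

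The hypothesis says that $Z(z)-Z(1/z)=n(z^{-1}-z)(F-F^*)$. With $z=-e^{y}$ it becomes

$$W_+\prod_i\left(1-e^{v_i-y}\right)-W_-\prod_i\left(1-e^{v_i+y}\right)=2n\sinh y\prod_{a=1}^5\left(1-e^{x_a}\right),\tag{2}$$

where $W_\pm$ are entire functions. We draw three consequences.

(a) *No two nonzero weights are opposite.* If $v_j=-v_i\neq0$, setting $y=v_i$ makes the left side of (2) vanish identically, but not the right side.

(b) *If $v_i$ and $v_j$ are linearly independent, then $v_i+v_j=\pm x_a$ for some $a$.* Restrict to the hyperplane $v_i+v_j=2\pi\sqrt{-1}$ and set $y=v_i$. The left side vanishes and $\sinh v_i$ does not vanish identically, so some $e^{x_a}$ equals 1 on the whole hyperplane. Hence $x_a=r(v_i+v_j)$ with $r$ an integer. The non-abelian part of $x_a$ is primitive in the weight lattice, so $r=\pm1$.

(c) *If a nonzero form $\ell$ is proportional to no $x_a$, at most one $v_i$ is a multiple of $\ell$, counting multiplicities and zero weights.* At a generic point of $y=\ell=0$ the right side vanishes to first order exactly. Each such weight supplies one zero to both terms on the left.

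Now let $(\omega,I,Y)$ be a weight of $V$ with $I\ne0$. Then $(\omega,-I,Y)$ is also a weight. By (a) the two are independent, and (b) requires $2\omega=\pm\omega_a$, which is impossible. So $V$ contains only SU(2) singlets.

If $\omega\neq0$, the two cyclic permutations of the colours give independent weights whose sum is $(-\omega,0,2Y)$. By (b), $(\omega,Y)=\pm(\omega_a,\frac16)$. By (a) only one sign occurs, and we choose the upper one.

Applying (c) to $\ell=(\omega_1,0,\frac16)$ shows that the triplet occurs at most once and is not accompanied by a neutral singlet. Applying (c) to $\ell=(0,0,1)$ shows that there is at most one singlet. If both triplet and singlet are present, (b) fixes the hypercharge of the singlet to be $-\frac12$. This gives the list in (I).

For the converse take N=4, where $V$ is the Pati–Salam quartet [13]. Put $A=(\mathbf 1,\mathbf 2)_0$ and $B=(\mathbf 1,\mathbf 1)_{1/2}+(\mathbf 1,\mathbf 1)_{-1/2}$, so that $F+1=VA+V^*B$. Let $[j]$ be the spin-$j$ character, and let

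$$\mu(z)=z^2+Vz+\wedge^2V+V^*z^{-1}+z^{-2}$$

be the character of one multiplet. Choose

$$Z=n\,\mu(z)\left\{B-A+\mu(1/z)\left(A[1]+B\right)\right\}.\tag{3}$$

The braces have non-negative coefficients, because $\mu(1/z)[1]$ contains a singlet at order $z^0$. Thus (3) is a CPT-invariant sum of massless multiplets. Removing $n$ copies of $F+1$ and their antiparticles leaves $n$ times

$$(B-A)\left([1]-1+\wedge^2V\right)-A(V+V^*)[\tfrac12]+\mu(z)\mu(1/z)\left(A[1]+B\right).\tag{4}$$

The product $\mu(z)\mu(1/z)$ is the exterior algebra of $V[\frac12]$, so it contains $1+(V+V^*)[\frac12]+\wedge^2V\,[1]$. The last term of (4) therefore cancels every negative term, and (4) is a sum of complete massive spin multiplets. Keeping only the triplet or only the singlet of supercharges gives N=3 or N=1. This proves (I).

The converse is a count of states, not a dynamical model. The exclusion, however, holds for any $\mathcal G$-invariant mass generation. No reassignment of the N=10 multiplet, and no finite number of added multiplets, yields the chiral SM with a vector-like remainder. We therefore treat SM fields as independent matter, and ask for an action in which the superons themselves are physical.

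We use signature $(-+++)$ and a real Majorana representation. The N superons form $4N$ real anticommuting components $\psi$. We write $\bar\chi\gamma^a\psi=-\chi\Gamma^a\psi$, summed over flavours. Here $\Gamma^0=1$, and the $\Gamma^k$ are real, symmetric and mutually anticommuting, with square 1. With $\kappa>0$ and $M$ the reduced Planck mass, the SGM action [2,3] is

$$L_0=\tfrac12M^2|w|(\Omega-2\Lambda),\qquad w^a=e^a+t^a,\qquad t^a=i\kappa\bar\psi\gamma^a d\psi ,\tag{5}$$

where $\Omega$ is the scalar curvature of $s_{\mu\nu}=\eta_{ab}w^a{}_\mu w^b{}_\nu$. Its SUSY is

$$\delta\psi=\zeta+\xi^\rho\partial_\rho\psi,\qquad \delta e^a{}_\mu=\xi^\rho(\partial_\rho e^a{}_\mu-\partial_\mu e^a{}_\rho),\qquad \xi^\rho e^a{}_\rho=i\kappa\bar\zeta\gamma^a\psi\equiv\epsilon^a .\tag{6}$$

The map $(e,\psi)\to(w,\psi)$ has the local inverse $e=w-t(\psi)$, and $L_0$ depends on $w$ alone. Every solution of Einstein's equations for $w$, together with an *arbitrary* function $\psi(x)$, thus solves all the field equations. So (5) propagates no superon. The corresponding local shift of $\psi$ was noticed in [14], although there it was not regarded as removing $\psi$.

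We keep (6) and add four scalars $X^a$, the bosonic coordinates of superspace:

$$\delta X^a=\xi^\rho\partial_\rho X^a-\epsilon^a,\qquad \Pi^a=dX^a+t^a,\qquad f_{\mu\nu}=\eta_{ab}\Pi^a{}_\mu\Pi^b{}_\nu,\qquad K=\sqrt{s^{-1}f}-1 .\tag{7}$$

The $X^a$ can be gauge-fixed to $x^a$. The general invariant addition built from $w$ and $\Pi$ without further derivatives is a function $U$ of the traces of powers of $K$:

$$L=|w|\left\{\tfrac12M^2\,\Omega+U(K)\right\}.\tag{8}$$

We take $U$ analytic at $K=0$. Flat spacetime, $s=f=\eta$ and $\psi=0$, is a solution exactly when the constant term of $U$ equals the coefficient of $\mathrm{tr}K$. We can then write

$$U=-T\det(1+K)+\tfrac12M^2\left\{m'^2(\mathrm{tr}K)^2-m^2\,\mathrm{tr}K^2\right\}+O(K^3).\tag{9}$$

Here $m$ is the mass of the transverse traceless graviton, and $-T|w|\det(1+K)=-T\det\Pi$ is the Volkov–Akulov action. Let $\sigma_n$ denote the elementary symmetric polynomials of the eigenvalues. Our main result is the following.

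**(II)** *For every N, (8) is invariant under (6) and (7), with a nonvanishing supercurrent when $T\neq0$. Let $T>0$ and $m^2>0$. Then (8) is free of the sixth bosonic mode, the Boulware–Deser ghost* [15], *near flat spacetime if and only if*

$$U=-T\det(1+K)+M^2m^2\left\{\sigma_2(K)+a_3\sigma_3(K)+a_4\sigma_4(K)\right\},\tag{10}$$

*with arbitrary constants $a_3,a_4$. In that case, on an open set of configurations containing flat spacetime and to all orders in $\psi$, the reduced phase space has 10 bosonic and 4N fermionic variables per point. Around flat spacetime they describe one massive graviton and N massless spin-½ particles, all of positive norm.*

The simplest member has $T=M^2m^2$ and $a_3=a_4=1$. It can be written as

$$L=\tfrac12M^2|w|(\Omega-2m^2)+M^2m^2|w|\,w_a{}^\mu\left(e^a{}_\mu-\partial_\mu X^a\right),\tag{11}$$

which is the SGM action plus a single term. The six Lorentz components of $w$ are auxiliary in (11). Eliminating them by the stationarity condition in step (ii) below gives $U=-T(1+\mathrm{tr}K)$.

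We first verify the symmetry. With $\mathcal L_\xi$ the Lie derivative, (6) and (7) give

$$\delta e^a=\mathcal L_\xi e^a-d\epsilon^a,\qquad \delta t^a=\mathcal L_\xi t^a+d\epsilon^a,\qquad \delta\, dX^a=\mathcal L_\xi dX^a-d\epsilon^a .$$

Both $w$ and $\Pi$ therefore change by $\mathcal L_\xi$, and (8) changes by a total derivative. The action is also invariant under general coordinate transformations, local Lorentz rotations of $w$, global Poincaré transformations of $(X,\psi)$, and $U(N)\supset SO(N)$.

Up to a coordinate transformation, SUSY acts as $\delta\psi=\zeta$, $\delta X^a=i\kappa\zeta\Gamma^a\psi$, $\delta w=0$. Two such transformations commute into a constant shift of $X^a$. In the gauge $X^a=x^a$ this is a spacetime translation of all fields, so the super-Poincaré algebra closes off shell.

An arbitrary variation gives

$$\delta\Pi^a{}_\mu=\partial_\mu\varpi^a-2i\kappa\,\delta\psi\,\Gamma^a\partial_\mu\psi,\qquad \varpi^a=\delta X^a-i\kappa\psi\Gamma^a\delta\psi .\tag{12}$$

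With $P^\mu_a=\partial L/\partial\Pi^a{}_\mu$, the equations for $X$ and $\psi$ are thus $\partial_\mu P^\mu_a=0$ and $P^\mu_a\Gamma^a\partial_\mu\psi=0$. The conserved supercurrent and its variation are

$$J^\mu(\zeta)=2i\kappa P^\mu_a\,\zeta\Gamma^a\psi,\qquad \delta_{\zeta'}J^\mu(\zeta)=2i\kappa\,(\zeta\Gamma^a\zeta')\,P^\mu_a .\tag{13}$$

In flat spacetime $P^\mu_a=-T\delta^\mu_a$. Hence $J^\mu$ begins with a term linear in $\psi$, and all N supersymmetries are spontaneously broken. This is the field-current identity sought in [2]. For (5), $P^\mu_a$ and $J^\mu$ vanish identically.

Next we count the degrees of freedom, in five steps. Decompose $s_{\mu\nu}$ into a lapse $\alpha$, a shift $\beta^i$ and a spatial metric $q_{ij}$ with momentum $\pi^{ij}$. Define

$$\Pi_\perp=(\Pi_0-\beta^i\Pi_i)/\alpha,\qquad \mathcal U(\Pi_\perp,\Pi_i,q)=\sqrt q\,U,\qquad p_a=\partial\mathcal U/\partial\Pi_\perp^a .$$

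The $\Pi$'s are Grassmann even, so identities between analytic functions of them hold to all orders in $\psi$. For pointwise arguments we choose $q_{ij}=\delta_{ij}$ and let $E$ be the matrix with columns $(\Pi_\perp,\Pi_1,\Pi_2,\Pi_3)$.

**(i) Necessity of (10).** Put $\Pi_\perp=(1,v^k)$ and $\Pi_i^a=\delta_i^a$ in (9). Then $\det(1+K)=1$, $\mathrm{tr}K=O(v^2)$ and $\mathrm{tr}K^2=-v^2/2+\dots$, so $U=-T+M^2m^2v^2/4+\dots$. The spatial block of the Hessian $\partial p_a/\partial\Pi^b_\perp$ is therefore invertible near flat spacetime.

If the full Hessian were invertible somewhere, only the four constraints of general covariance would be present there, leaving $(12+8-8)/2=6$ bosonic modes. So its determinant must vanish identically.

At $E=\mathrm{diag}(\lambda_0,\dots,\lambda_3)$ the Hessian is diagonal, by invariance under rotations through $\pi$ about the three axes. Hence $\partial^2U/\partial\lambda_0^2=0$. Since $U$ is symmetric in the eigenvalues, it is affine in each of them, and so is a combination of $\sigma_0,\dots,\sigma_4$. Together with (9) this gives (10), the dRGT form [8].

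**(ii) The primary constraint.** Now assume (10). We adapt the vierbein argument of [16]. Near the identity $E=OS$, with $O$ a Lorentz matrix, $\eta S$ symmetric and $S=1+K$. The function $U$ is a linear combination of the coefficients of the polynomial $\det(O+rE)=\det(1+rS)$ in $r$.

This polynomial is stationary under $\delta O=O\Sigma$ at fixed $E$, because $\mathrm{tr}[\Sigma(1+rS)^{-1}]=0$ when $\eta\Sigma$ is antisymmetric. So $p_a$ may be computed at fixed $O$. It is then a combination of cofactors that contain only $O$ and the $\Pi_i$.

The symmetry of $\eta S=O^T\eta E$ includes the three equations $\eta_{ab}O^a{}_{[i}\Pi^b{}_{j]}=0$. They do not contain $\Pi_\perp$, and near the identity they fix the three rotation parameters of $O$. At fixed $\Pi_i$ and $q$, the four $p_a$ thus depend on three boost parameters only. With (i), the Hessian has rank exactly three.

We can therefore trade $\Pi^k_\perp$ for $p_k$, after which $p_0=c(p_k,\Pi_i,q)$ is independent of $u\equiv\Pi_\perp^0$. The same is true of $H(p_k,\Pi_i,q)=p_a\Pi_\perp^a-\mathcal U$, whose $u$-derivative is $\Pi_\perp^a\,\partial p_a/\partial u=0$.

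Put $C=p_0-c$. Then $\mathcal U$ is the stationary value of $p_a\Pi^a_\perp-H-uC$ with respect to $p_a$ and $u$. Writing $F^a=\partial F/\partial p_a$ and $F^i_a=\partial F/\partial\Pi^a_i$ for any function $F(p,\Pi_i,q)$, we have

$$\Pi_\perp^a=H^a+uC^a,\qquad \partial\mathcal U/\partial\Pi^a_i=-\left(H^i_a+uC^i_a\right).\tag{14}$$

**(iii) Three identities.** That Lorentz invariance helps to produce secondary constraints is known for bosons [17]. Here it gives all the identities we need.

The function $\mathcal U$ is invariant under the boost $\delta\Pi_\perp=b^i\Pi_i$, $\delta\Pi_i=q_{ij}b^j\Pi_\perp$, which preserves $-\Pi^a_\perp\Pi^b_\perp+q^{ij}\Pi^a_i\Pi^b_j$. By (14) this invariance reads

$$\left(H^i_a+uC^i_a\right)\left(H^a+uC^a\right)=q^{ij}\left(c\,\Pi^0_j+p_k\Pi^k_j\right).$$

It holds for all $u$ in an interval, so we may compare powers of $u$. With $\langle F,G\rangle^i=F^aG^i_a+F^i_aG^a$ we obtain

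$$\langle C,C\rangle^i=0,\qquad \langle C,H\rangle^i=0,\qquad \langle H,H\rangle^i=2q^{ij}\left(p_a\Pi^a_j-C\,\Pi^0_j\right).\tag{15}$$

Neither side of these equations depends on $p_0$, so they hold off the constraint surface as well.

**(iv) The brackets, with the superons.** In first-order form,

$$L=\pi^{ij}\dot q_{ij}+p_a\dot X^a-i\kappa\,\psi\,(p\cdot\Gamma)\,\dot\psi-\alpha\mathcal H-\beta^i\mathcal H_i-\alpha uC,\tag{16}$$

where $\mathcal H=\mathcal H^{(0)}+H$ and $\mathcal H_i=\mathcal H^{(0)}_i+p_a\Pi^a_i$. The superscript $(0)$ denotes the constraints of general relativity.

The matrix $-p\cdot\Gamma$ has eigenvalues $-p_0\pm|\vec p\,|$, which equal $T$ in flat spacetime. Nearby it is positive definite. The superon kinetic term then has the right sign, and (16) defines a nondegenerate graded Poisson bracket.

The flow generated by $F[\phi]=\int\phi F$ follows by varying $\int(p_a\Pi_0^a-\phi F)$ with the help of (12):

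$$\Pi^a_0=\phi F^a,\qquad \dot p_a=\partial_i(\phi F^i_a),\qquad \dot\psi=\phi\,(p\cdot\Gamma)^{-1}\chi_F,\qquad \chi_F\equiv F^i_a\Gamma^a\partial_i\psi .$$

In addition $\dot q_{ij}=0$ and $\dot\pi^{ij}=-\phi\,\partial F/\partial q_{ij}$. The definition of $\Pi$ gives $\dot\Pi^a_i=\partial_i\Pi_0^a-2i\kappa\dot\psi\Gamma^a\partial_i\psi$. Hence, for any $G(p,\Pi_i,q)$,

$$\{G,F[\phi]\}=\langle G,F\rangle^i\partial_i\phi+\phi\left(G^a\partial_iF^i_a+G^i_a\partial_iF^a-2i\kappa\,\chi_F\,(p\cdot\Gamma)^{-1}\chi_G\right).\tag{17}$$

The last term is the only place where the superons could restore the ghost. For $G=F$ it vanishes identically, since it is a symmetric matrix between two copies of one anticommuting spinor. The remaining terms are then $\langle F,F\rangle^i\partial_i\phi+\frac12\phi\,\partial_i\langle F,F\rangle^i$.

We now use (15), the Dirac algebra of the $\mathcal H^{(0)}$, and the fact that $\{q_{ij},\mathcal H^{(0)}[\phi]\}$ contains no derivative of $\phi$. The result is

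$$\{C,C[\phi]\}=0,\qquad \{C,\mathcal H[\phi]\}=\phi D,\tag{18}$$

$$\{\mathcal H[\phi],\mathcal H[\phi']\}=\int q^{ij}\left(\mathcal H_j-C\,\Pi_j^0\right)\left(\phi\,\partial_i\phi'-\phi'\partial_i\phi\right),\tag{19}$$

where

$$D=C^a\partial_iH^i_a+C^i_a\partial_iH^a-2i\kappa\,\chi_H(p\cdot\Gamma)^{-1}\chi_C+\frac{\partial C}{\partial q_{ij}}\frac{\partial\mathcal H^{(0)}}{\partial\pi^{ij}} .$$

The $\mathcal H_i$ generate spatial coordinate transformations, under which $C$, $D$ and $\mathcal H$ are densities. Preservation of $C=0$ thus gives the secondary constraint $D=0$, which contains no multiplier. By (18) and (19), $\mathcal H$ and $\mathcal H_i$ are then preserved.

**(v) Termination.** Write $\{D,C[g]\}=\mathcal Dg$, where $\mathcal D$ could be a differential operator. Apply the Jacobi identity to $C[g]$, $C[g']$ and $\mathcal H[\phi]$. By (18) it gives

$$\int\phi\,(g'\mathcal Dg-g\,\mathcal Dg')=0$$

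for all $\phi$. Taking $g'=1$ near a given point shows that $\mathcal Dg=\Delta g$ with $\Delta=\mathcal D1$. So $\mathcal D$ is multiplication by a local function.

It remains to evaluate $\Delta$ in flat spacetime. There the flow of $C[1]$ leaves $p$, $\Pi_i$, $\psi$ and $q$ unchanged and shifts $\pi^{ij}$ at the rate $-\partial C/\partial q_{ij}$.

For $q_{ij}=a^2\delta_{ij}$, $\Pi^b_i=\delta^b_i$ and $p_k=0$, (10) gives $c=-T+3M^2m^2(a^{-1}-1)+\dots$. By isotropy, $\partial C/\partial q_{ij}=\frac12M^2m^2\delta^{ij}$. The momentum-dependent part of $\mathcal H^{(0)}$ is $2\left(\pi^{ij}\pi_{ij}-\frac12(\pi^i{}_i)^2\right)/(M^2\sqrt q)$. Therefore

$$\Delta=-\frac{4}{M^2}\left(\frac{M^2m^2}{2}\right)^2\left(3-\frac92\right)=\frac32M^2m^4\neq0 .\tag{20}$$

Wherever $\Delta\ne0$, the condition $\dot D\approx\{D,\mathcal H[\alpha]\}+\alpha u\Delta=0$ fixes $u$ algebraically, and no further constraint arises. The pair $(C,D)$ is second class. The $\mathcal H_i$, and $\mathcal H$ corrected by a term linear in $C$, are first class. This leaves $12+8-2\cdot4-2=10$ bosonic variables and the $4N$ components of $\psi$.

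The open set in (II) is the neighbourhood on which the decomposition in (ii) is regular, the spatial Hessian is invertible, $-p\cdot\Gamma>0$ and $\Delta\neq0$.

Finally, in the gauge $X=x$ the quadratic part of (8) with (10) is the Fierz–Pauli action plus $i\kappa T\psi\Gamma^\mu\partial_\mu\psi$. This identifies the particles and their norms, and completes the proof of (II).

Now we turn to the couplings. Put $s=\eta+h$ and $X=x$, so that $K_{\mu\nu}=t_{(\mu\nu)}-\frac12h_{\mu\nu}+\dots$. For the general potential (9), the terms bilinear in $\psi$ are

$$-T\,t^\mu{}_\mu+\tfrac12M^2\left(m^2h^{\mu\nu}-m'^2\eta^{\mu\nu}h^\rho{}_\rho\right)t_{\mu\nu}+O(h^2).\tag{21}$$

On shell $t^\mu{}_\mu=0$, and the stress tensor of the free superons is $T\,t_{(\mu\nu)}$. The superons therefore couple to the graviton with $M^2m^2/T$ times the strength of ordinary matter.

This has two consequences. First, within (8) the coupling is nonzero only if $m\ne0$, in agreement with [6]. The Weinberg–Witten theorem [18] points the same way. It states that a theory with a Lorentz-covariant conserved energy-momentum tensor has no massless particle of helicity above 1, whether elementary or composite. In the gauge $X=x$, $P^\mu_a$ is such a tensor.

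Second, requiring universal coupling at this order fixes the SUSY breaking scale:

$$T=M^2m^2 .\tag{22}$$

For $m$ near the present Hubble scale, $T^{1/4}$ is of order $10^{-3}$ eV.

Any matter action coupled covariantly to $w$ alone may be added without breaking SUSY, since its fields need only transform by $\mathcal L_\xi$. For minimally coupled matter, including the chiral SM, the constraint analysis is also unchanged. Such matter enters only through $\mathcal H^{(0)}$ and $\mathcal H_i^{(0)}$, and preserves the two properties of them used in (iv).

To summarize, (10) and its special case (11) extend the SGM action to a theory with the same nonlinear SUSY, a nontrivial supercurrent, N propagating superons and no Boulware–Deser ghost. This holds for N=10 and for every other N, and chiral matter can be included. By (I), that matter cannot be obtained from finitely many massless N=10 multiplets with a vector-like remainder.

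Our dynamical results are classical and hold on the open set described above. The bosonic sector is dRGT gravity, so the theory inherits its low strong-coupling scale and the positivity constraints on its ultraviolet completion [19]. We have not studied quantum corrections or the stability of backgrounds far from flat spacetime.
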